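\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Extinction of CSBPs beyond Grey's condition]{Extinction of continuous state branching processes in L\'evy environments beyond Grey's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the long term behaviour of all continuous state branching processes in a L\'evy environment. Two explicit integral tests decide whether the process tends to zero, tends to infinity or oscillates. No moment or regularity assumption is made on the branching mechanism or on the environment. We then obtain the speed of extinction in critical environments under Spitzer's condition and an $x\log^2x$ moment, without Grey's condition. The rate found by Bansaye, Pardo and Smadi holds if and only if a third integral is finite. Past this threshold, the decay is governed by jumps of the environment that rescue the population from very low densities. A new exponent then appears, which we compute, together with the constant, in stable domains of attraction.
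\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Continuous state branching processes (CSBPs) model large populations whose individuals reproduce independently. They go back to Ji\v{r}ina \cite{Ji} and to Lamperti \cite{La}, who obtained them as scaling limits of Galton--Watson processes. Grey \cite{Gr} described their long term behaviour. A non-constant CSBP tends to $0$ or to $\infty$, and its branching mechanism $\psi$ determines which limits occur. It can reach $0$ in finite time exactly when $\psi$ is eventually positive and satisfies \emph{Grey's condition}
\begin{equation}\label{grey}
\int^\infty\frac{\ud\lambda}{\psi(\lambda)}<\infty .
\end{equation}

Random environments were added to the discrete model by Smith and Wilkinson \cite{SW}. Afanasyev et al.\ \cite{AGKV} showed that, in the critical case, the survival probability is of the same order as the probability that an associated random walk stays positive. Rescaling such models leads to CSBPs in a L\'evy environment (see \cite{BS}), which were constructed in general by He et al.\ \cite{HLX} and by Palau and Pardo \cite{PP}.

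Most of what is known about these processes concerns absorption at $0$. For mechanisms with finite mean, Grey's condition is still the criterion for absorption to be possible \cite{HLX}. For stable mechanisms, the speed of absorption was computed in \cite{BH,BPS13,LX,PPS,Xu}, and Yaglom limits in a Brownian environment are studied in \cite{LZZ}. Bansaye, Pardo and Smadi \cite{BPS} treated critical environments for mechanisms bounded below by a power $C\lambda^{1+\beta}$, and Cardona-Tob\'on and Pardo \cite{CP1,CP2} dealt with the subcritical regimes.

All these rates require Grey's condition, which fails for every mechanism of bounded variation. When it fails, the population can become very small without dying, and the environment can bring it back. As pointed out in \cite{BPS13,BPS}, the process may then oscillate between $0$ and $\infty$ forever. To our knowledge there was no criterion for this, and no rate in the critical case when the process does tend to $0$. Nor do we know of a general criterion for survival when the offspring mean is infinite.

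We answer these questions. Theorem \ref{main1} is the counterpart of Grey's classification for arbitrary mechanisms and environments. Theorems \ref{main2} and \ref{main3} give the speed of extinction in the critical case. They show that the law found in \cite{BPS} extends well beyond Grey's condition, and locate the exact point where it breaks down.

The proofs start from the differential equation for the quenched Laplace exponent \cite{BPS13,HLX,PP}. We run it forward in time, as Grey did in a constant environment. On a logarithmic scale, this gives a L\'evy process with a monotone drift. A similar object appears as the lowest level in the Poisson representations of Kurtz and Rodrigues \cite{KR}. Our work consists in analysing this process. We obtain its escape criterion by a queueing argument, and its last passage times by turning depth into time, which reduces the behaviour at low densities to a random walk.

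\subsection{CSBPs in a L\'evy environment}
A branching mechanism is a function
\[
\psi(\lambda)=\mathbf a\lambda+\gamma^2\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda r}-1+\lambda r\one_{\{r<1\}}\big)\mu(\ud r),\qquad\lambda\ge0,
\]
where $\mathbf a\in\R$, $\gamma\ge0$ and $\int(1\wedge r^2)\mu(\ud r)<\infty$. By convexity,
\[
\Phi(\lambda):=\psi(\lambda)/\lambda
\]
is non-decreasing on $(0,\infty)$. Its limits $\Phi(0+)=\psi'(0+)$ and $\Phi(\infty)$ may be infinite.

The environment is a real L\'evy process $\xi$ started from $0$, with L\'evy measure $\pi$. \emph{Throughout, we assume that $\xi$ is not deterministic.} Let $K$ be the L\'evy process such that $e^{\xi_t}=1+\int_0^te^{\xi_{s-}}\ud K_s$. Let $B$ be a Brownian motion and $N$ a Poisson measure with intensity $\ud s\,\mu(\ud r)\,\ud u$, where $B$, $N$ and $\xi$ are independent. According to \cite{PP}, the equation
\begin{equation}\label{sde}
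\begin{split}
Z_t=z&-\mathbf a\int_0^tZ_s\ud s+\int_0^t\sqrt{2\gamma^2Z_s}\,\ud B_s+\int_0^t\!\int_{(0,1)}\!\int_0^{Z_{s-}}r\,\widetilde N(\ud s,\ud r,\ud u)\\
&+\int_0^t\!\int_{[1,\infty)}\!\int_0^{Z_{s-}}r\,N(\ud s,\ud r,\ud u)+\int_0^tZ_{s-}\ud K_s
\end{split}
\end{equation}
has a unique non-negative strong solution up to explosion, after which we set $Z=\infty$. The state $0$ is absorbing. We write $\P_z$ when $Z_0=z>0$. For $a\ge0$, put
\[
D_a=\sup\{t\ge0:Z_t>a\},\qquad\sup\emptyset=0.
\]
Thus $D_0$ is the absorption time. For $a>0$, the time $D_a$ plays the same role and remains meaningful when $0$ is never reached.

The \emph{dual process} $Y=Y^y$ is the solution of
\begin{equation}\label{dual}
Y_t=y+\xi_t+\int_0^tb(Y_s)\,\ud s,\qquad b(x):=-\Phi(e^{-x}).
\end{equation}
Since $b$ is locally Lipschitz, \eqref{dual} can be solved path by path up to a time $\zeta\le\infty$. If $\zeta<\infty$, then $Y_t$ tends to $+\infty$ or to $-\infty$ as $t\uparrow\zeta$, and we give it this value from then on. The two processes are linked as follows.

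\begin{proposition}\label{mart}
Let $y\in\R$, possibly a function of $\xi$. Conditionally on $\xi$, the process
\[
X_t=\exp\{-Z_te^{-Y^y_t}\},\qquad 0\le t<\zeta,
\]
is a martingale. Moreover, a.s.\ on $\{\zeta<\infty,\ Z_{\zeta-}=0\}$ we have $Z_t=0$ for $t\ge\zeta$.
\end{proposition}

In the finite mean case this is a reformulation of results in \cite{HLX,PP}. A proof is given in the Appendix.

\subsection{Properties of the L\'evy environment}
We write $\overline\pi(x)=\pi((x,\infty))$, $I_t=\inf_{s\le t}\xi_s$ and $S_t=\sup_{s\le t}\xi_s$. The large jumps of $\xi$ enter through the truncated means
\[
m_\pm(x)=1+\int_{\{\pm r>1\}}(|r|\wedge x)\,\pi(\ud r),\qquad x\ge0 .
\]

For the results on the speed of extinction, we work in the critical setting of \cite{BPS}. The mean is then finite, and we move the linear part of $\psi$ into $\xi$. The assumption reads

\smallskip
\noindent{\bf (H1)}\quad $\psi'(0+)=0$, $\psi\not\equiv0$, $\xi$ is not compound Poisson, and
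\[
\P(\xi_t\ge0)\longrightarrow\rho\in(0,1)\qquad\text{as }t\to\infty .
\]
This limit is equivalent to Spitzer's condition \cite{BD}, and implies that $\xi$ oscillates. Let $\hV$ be the renewal function of the descending ladder height process. Under (H1) there is a function $p$, regularly varying with index $\rho-1$, such that for every $w>0$,
\begin{equation}\label{persist}
h(t,w):=\P(I_t\ge-w)\sim\hV(w)\,p(t)\qquad\text{as }t\to\infty .
\end{equation}
Details are recalled in Section \ref{prelim}.

\subsection{Main results}
Define the non-decreasing functions
\[
b_+(x)=1+\max\{0,-\Phi(e^{-x})\},\qquad b_-(x)=1+\max\{0,\Phi(e^{x})\},
\]
and, for $x\ge0$,
\begin{equation}\label{Tpm}
T_\pm(x)=\min_{0\le u\le x}\left\{\frac{u}{m_\pm(u)}+\int_u^x\frac{\ud v}{b_\pm(v)}\right\}.
\end{equation}
One may think of $T_+(x)$ and $T_-(x)$ as the times needed by $\log Z$ to move a distance $x$ upwards and downwards. The distance $u$ is covered by jumps of the environment, and the rest by branching. Our two tests are

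\smallskip
\noindent$(\mathbf C_0)$\quad $\displaystyle\int_{(1,\infty)}T_-(r)\,\pi(\ud r)<\infty$, and $\E[\xi_1]<\Phi(\infty)$ if $\E|\xi_1|$ and $\Phi(\infty)$ are finite;

\smallskip
\noindent$(\mathbf C_\infty)$\quad $\displaystyle\int_{(-\infty,-1)}T_+(|r|)\,\pi(\ud r)<\infty$, and $\E[\xi_1]>\Phi(0+)$ if $\E|\xi_1|$ and $\Phi(0+)$ are finite.

\begin{theorem}\label{main1}
Let $\psi$ be any branching mechanism, $\xi$ any non-deterministic L\'evy process and $z>0$.
\begin{enumerate}
\item[(i)] $\P_z(Z_t\to0)>0$ if and only if $(\mathbf C_0)$ holds, and $\P_z(Z_t\to\infty)>0$ if and only if $(\mathbf C_\infty)$ holds.
\item[(ii)] If at least one of the two conditions holds, there is a function $\Lambda\in[0,\infty]$ of $\xi$ such that, a.s.,
\[
\P_z(Z_t\to0\mid\xi)=e^{-z\Lambda},\qquad\P_z(Z_t\to\infty\mid\xi)=1-e^{-z\Lambda}.
\]
\item[(iii)] If neither holds, then $\liminf_{t\to\infty}Z_t=0$ and $\limsup_{t\to\infty}Z_t=\infty$, $\P_z$-a.s.
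\end{enumerate}
\end{theorem}

In the critical case, the criterion becomes a weighted form of Grey's condition. Under (H1), put
\[
T(x)=\int_1^{e^x}\frac{\ud\lambda}{\psi(\lambda)}=\int_0^x\frac{\ud v}{\Phi(e^v)}\quad\text{for }x\ge0,\qquad T(x)=0\quad\text{for }x<0 .
\]
Grey's condition says that $T$ is bounded. We replace it by
\[
\mathbf{(G)}\qquad\int_{(1,\infty)}T(r)\,\pi(\ud r)<\infty,\qquad\text{that is,}\qquad\int^\infty\frac{\overline\pi(\log\lambda)}{\psi(\lambda)}\,\ud\lambda<\infty .
\]

\begin{corollary}\label{cor}
Assume {\rm(H1)}. If {\rm(G)} holds, then $Z_t\to0$ a.s. Otherwise $\liminf Z_t=0$ and $\limsup Z_t=\infty$ a.s.
\end{corollary}

For the speed of extinction we keep the moment assumption of \cite{BPS}:
\[
\mathbf{(H2)}\qquad\int^\infty r\log^2(r)\,\mu(\ud r)<\infty .
\]
We write $f\asymp g$ when $f/g$ is eventually bounded away from $0$ and $\infty$.

\begin{theorem}\label{main2}
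Assume {\rm(H1)}, {\rm(H2)} and {\rm(G)}, and let $z,a>0$.
\begin{enumerate}
\item[(i)] As $t\to\infty$,
\[
\P_z(D_a>t)\asymp\P(I_t\ge-1)+\int_{(1,\infty)}T(r)\,\P(I_t\ge-r)\,\pi(\ud r).
\]
\item[(ii)] If
\begin{equation}\label{test}
\int_{(1,\infty)}T(r)\hV(r)\,\pi(\ud r)<\infty,
\end{equation}
then there is $c(z)\in(0,\infty)$, not depending on $a$, such that
\[
\P_z(Z_t>a)\sim\P_z(D_a>t)\sim c(z)\,p(t).
\]
\item[(iii)] If \eqref{test} fails, then $\P_z(Z_t>a)/p(t)\to\infty$.
\end{enumerate}
\end{theorem}

We will also see that Grey's condition implies \eqref{test} and allows $a=0$ in (ii). So the main theorem of \cite{BPS} is contained in Theorem \ref{main2}. When \eqref{test} fails, we obtain exact asymptotics under the following assumption.

\smallskip
\noindent{\bf (H3)}\quad For some norming function $n(t)$, $\xi_t/n(t)$ converges in law to $\mathcal S_1$, where $\mathcal S$ is a strictly stable process with index $\alpha\in(0,2)$ that has positive jumps. The function $x\mapsto\Phi(e^x)$ is regularly varying at $\infty$ with index $\beta\ge0$.

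\begin{theorem}\label{main3}
Assume {\rm(H1)--(H3)}, and let $z,a>0$.
\begin{enumerate}
\item[(i)] If $\beta<1-\alpha$, then $Z$ oscillates between $0$ and $\infty$ a.s.
\item[(ii)] If $1-\alpha<\beta<1-\alpha\rho$, put $\theta=\alpha+\beta-1$ and $\cM=-\inf_{s\le1}\mathcal S_s$. Then $\E[\cM^{-\theta}]<\infty$ and
\[
\P_z(Z_t>a)\sim\P_z(D_a>t)\sim\frac{\Gamma(1-\beta)\Gamma(\theta)}{\Gamma(\alpha)}\,\E[\cM^{-\theta}]\;\frac{n(t)\,\overline\pi(n(t))}{\Phi(e^{n(t)})}.
\]
The right-hand side is regularly varying with index $-\theta/\alpha$, and depends neither on $z$ nor on $a$.
\item[(iii)] If $\beta>1-\alpha\rho$, then $\P_z(Z_t>a)\sim\P_z(D_a>t)\sim c(z)p(t)$.
\end{enumerate}
\end{theorem}

The decay exponent is therefore $\min\{1-\rho,(\alpha+\beta-1)/\alpha\}$ when $\alpha+\beta>1$. The picture behind (ii) is the following. The population takes a time $T(x)$ to fall to size $e^{-x}$. During that time, a jump of the environment of order $x$ occurs with probability about $T(x)\overline\pi(x)$. If $x$ is of order $n(t)$, this jump keeps the population large until time $t$. On the boundaries between the three cases, Corollary \ref{cor} and Theorem \ref{main2} still apply, but when \eqref{test} fails there we obtain only the order of $\P_z(D_a>t)$.

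\subsection{Examples}
{\it a) Finite variance, or no positive jumps.} We always have $T(x)\le x/\Phi(1)$ and $\hV(x)\le C(1+x)$. So \eqref{test} holds when $\int^\infty r^2\pi(\ud r)<\infty$. In particular, in a centred environment with finite variance, $\P_z(Z_t>a)$ is equivalent to a multiple of $t^{-1/2}$ under (H1) and (H2) alone.

\smallskip
{\it b) Stable case.} Let $\xi$ be strictly stable with $\overline\pi(x)=c_+x^{-\alpha}$, $c_+>0$. Assume (H1), (H2) and that $\psi$ has bounded variation, i.e.\ $d=\Phi(\infty)<\infty$. If $\alpha\le1$, then $Z$ oscillates. If $\alpha\in(1,2)$, then $\rho<1/\alpha$ and
\[
\P_z(Z_t>a)\sim\frac{c_+\E[\cM^{1-\alpha}]}{d(\alpha-1)}\;t^{1/\alpha-1}.
\]
For a symmetric environment with $\alpha=3/2$, the rate is $t^{-1/3}$ instead of $t^{-1/2}$. Any $\beta>0$ in (H3) is obtained by taking $\gamma=0$ and $\mu((r,\infty))\sim r^{-1}(\log 1/r)^{\beta-1}$ as $r\to0$.

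\smallskip
{\it c) Infinite mean.} For Neveu's mechanism $\psi(\lambda)=\lambda\log\lambda$ we have $b_\pm(x)=1+x$ for $x\ge0$. If $\int^\infty r\,\pi(\ud r)<\infty$, then $T_+(x)=\log x+O(1)$. So $Z$ tends to $\infty$ with positive probability if and only if the catastrophes satisfy $\int_{(-\infty,-1)}\log|r|\,\pi(\ud r)<\infty$.

\smallskip
{\it d) No branching.} If $\psi\equiv0$, then $Z=ze^{\xi}$ and $T_\pm(x)=x/m_\pm(x)$. Theorem \ref{main1} reduces to the L\'evy version of Erickson's test \cite{Er}, which was the model for our conditions.

\smallskip
Section \ref{prelim} collects estimates on the environment. In Section \ref{secdual} we study the dual process in general and prove Theorem \ref{main1} and Corollary \ref{cor}. Section \ref{seccrit} analyses the dual process in a critical environment, and Section \ref{secproofs} contains the proofs of Theorems \ref{main2} and \ref{main3}. The letter $C$ denotes positive constants that may change from line to line.

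\section{Preliminaries}\label{prelim}

\subsection{Large jumps}
Write $\xi=J^+-J^-+M$, where $J^+_t$ is the sum of the jumps larger than $1$ up to time $t$, and $-J^-_t$ is the sum of those smaller than $-1$. The three processes are independent. Since $M$ has bounded jumps, $M_t=O(t)$ a.s., and $\sup_{s\le t}|M_s|$ has moments of all orders and mean at most $C(1+t)$. The function $u/m_\pm(u)$ increases continuously from $0$ to $\infty$.

\begin{lemma}\label{jumps}
For $u>0$, let $\vartheta^\pm_u=\inf\{t:t+J_t^\pm\ge u\}$. Then
\[
\P(J^\pm_t\ge u)\le\frac{t\,m_\pm(u)}{u},\qquad\E[\vartheta^\pm_u]\le\frac{2u}{m_\pm(u)} .
\]
Moreover $T_\pm$ is non-decreasing, and $T_\pm(kx)\le kT_\pm(x)$ for $k\ge1$.
\end{lemma}

\begin{proof}
Truncating the jumps at $u$ changes neither the event $\{J_t^\pm\ge u\}$ nor $\vartheta^\pm_u$. After truncation, $t+J_t^\pm$ has mean $t\,m_\pm(u)$ and is at most $2u$ at time $\vartheta_u^\pm$. The two bounds follow from Markov's inequality and Wald's identity. Now let $u$ be a minimiser in \eqref{Tpm}. Use $u\wedge x'$ to bound $T_\pm(x')$ for $x'<x$, and use $ku$ to bound $T_\pm(kx)$.
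\end{proof}

\begin{lemma}\label{balance}
Assume {\rm(H1)} and $\E|\xi_1|=\infty$. Let $f>0$ be non-decreasing on $(0,\infty)$, with $f(x)/x$ non-increasing and $\int_{(1,\infty)}f\,\ud\pi<\infty$. Then $f(x)m_\pm(x)/x\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We first show that $m_-=O(m_+)$. Suppose that $m_-(x)/m_+(x)\to\infty$ along a sequence $x\to\infty$. Fix $k>4/\rho$ and let $t=kx/m_-(x)$. Then $t\to\infty$, and $t\le x$ eventually. By Lemma \ref{jumps},
\[
\P(J_t^-\le x)\le\P(\vartheta^-_{2x}\ge t)\le\frac4k,\qquad\P(J_t^++M_t\ge x)\le C(1+t)\frac{m_+(x)}{x}\to0 .
\]
This gives $\rho\le4/k$, a contradiction.

It follows that $\int^\infty r\,\pi(\ud r)=\infty$, which forces $f(x)/x\to0$. Since $(r\wedge x)f(x)/x\le f(r)$, dominated convergence yields $f(x)m_+(x)/x\to0$. The same then holds for $m_-$.
\end{proof}

\subsection{Fluctuation theory}
Assume (H1). Let $\ee_q$ denote an independent exponential time with rate $q$. Let $(\widehat L^{-1},\widehat H)$ be the descending ladder process of $\xi$ and $\hk$ the Laplace exponent of $\widehat L^{-1}$. Put
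\[
\hV^q(x)=\E\int_0^\infty e^{-q\widehat L^{-1}_s}\one_{\{\widehat H_s\le x\}}\,\ud s,\qquad\hV=\hV^0 .
\]
Define $\kappa$, $V^q$ and $V$ in the same way from the ascending ladder process. We use the following facts from Chapter VI of \cite{Be}.

These renewal functions are finite, non-decreasing, subadditive and positive on $(0,\infty)$, and $\hV(\infty)=\infty$. We have
\begin{equation}\label{WH}
h_q(w):=\P(I_{\ee_q}\ge-w)=\hk(q)\hV^q(w),\qquad\P(S_{\ee_q}\in\ud x)=\kappa(q)V^q(\ud x).
\end{equation}
The variable $\xi_{\ee_q}-I_{\ee_q}$ is independent of $I_{\ee_q}$ and has the law of $S_{\ee_q}$, and $\kappa(q)\hk(q)/q$ is constant. Finally, $\hk$ is regularly varying at $0$ with index $1-\rho$. Since $\hV^q\uparrow\hV$ as $q\downarrow0$, Karamata's Tauberian theorem and the monotone density theorem \cite[\S1.7]{BGT} give \eqref{persist} with $p(t)=\hk(1/t)/\Gamma(\rho)$.

We need bounds that are uniform in $w$. Estimates of this kind are due to Kwa\'snicki et al.\ \cite{KMR}. We include a short proof of the form used here.

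\begin{lemma}\label{unif}
There are $C$ and $t_0$ such that, for all $w>0$, $t\ge t_0$ and $q>0$,
\[
\tfrac12h(t,w)\le h_{1/t}(w)\le C\,h(2t,w),\qquad h_q(w)\le\hk(q)\hV(w)\le\frac{h_q(w)}{1-h_q(w)} .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\P(\ee_{1/t}\le t)>1/2$. For the second, let $\eps\in(0,1)$. As $\hV^q$ decreases with $q$, \eqref{WH} gives
\[
\frac1s\int_0^{\eps s}h(u,w)\,\ud u\le e\,\eps\,h_{1/(\eps s)}(w)\le e\,\eps\,\frac{\hk(1/(\eps s))}{\hk(1/s)}\,h_{1/s}(w).
\]
The factor in front of $h_{1/s}(w)$ tends to $e\,\eps^\rho$ as $s\to\infty$. Fix $\eps$ with $e\,\eps^\rho<1/2$. Since $h_{1/s}(w)\le s^{-1}\int_0^{\eps s}h(u,w)\ud u+h(\eps s,w)$, we get $h_{1/s}(w)\le2h(\eps s,w)$ for large $s$, uniformly in $w$. Take $s=2t/\eps$ and note that $h_{1/t}\le(2/\eps)h_{1/s}$, because $q\mapsto h_q(w)$ is concave.

The third bound follows from \eqref{WH}. For the last one, let $\varsigma=\inf\{s:\widehat L_s^{-1}>\ee_q\}$. Then $\hV^q(w)=\E\int_0^\varsigma\one_{\{\widehat H_s\le w\}}\ud s$ and $\widehat H_\varsigma\ge-I_{\ee_q}$. The Markov property at $\varsigma$ gives $\hV(w)\le\hV^q(w)+h_q(w)\hV(w)$. Multiply by $\hk(q)$.
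\end{proof}

\section{The dual process and proof of Theorem \ref{main1}}\label{secdual}

\subsection{First properties}
The dual process is strong Markov. In statements about $Y$, the notation $\P_y$ means that $Y_0=y$. Since $b$ is non-decreasing, the gap between two solutions of \eqref{dual} cannot shrink:
\begin{equation}\label{shift}
Y^{y+x}_t\ge Y^y_t+x,\qquad x\ge0,\ t\ge0 .
\end{equation}
We also use the usual comparison principle. Let $f$ be positive, non-decreasing and locally Lipschitz, and let $\varphi_t(x)$ solve $\dot\varphi=f(\varphi)$, $\varphi_0=x$. For a c\`adl\`ag function $(x_s)$,
\begin{equation}\label{comp}
x_s\le x+\int_0^sf(x_u)\,\ud u\ \text{ on }[0,t]\quad\Longrightarrow\quad x_s\le\varphi_s(x)\ \text{ on }[0,t],
\end{equation}
and the same holds with both inequalities reversed.

The process $-Y$ solves an equation of the form \eqref{dual}, with noise $-\xi$ and non-decreasing drift $x\mapsto\Phi(e^x)$. This symmetry exchanges $(\mathbf C_0)$ and $(\mathbf C_\infty)$. The next two results use only that the drift is non-decreasing and locally Lipschitz, so they apply to $-Y$ too.

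Call $x$ \emph{ascending} if $\P_x(\sup_tY_t>x)>0$.

\begin{lemma}\label{limsup}
From an ascending point, $Y$ exceeds any given level with positive probability. From any point, $\limsup_{t\to\infty}Y_t\in\{-\infty,+\infty\}$ a.s.
\end{lemma}

\begin{proof}
If $x$ is ascending, there is $\eps>0$ with $\P_x(\sup Y>x+\eps)\ge\eps$. By \eqref{shift} this remains true with any $x'\ge x$ in place of $x$. Iterating, we get $\inf_{x'\ge x}\P_{x'}(\sup Y>l)>0$ for every $l$. By L\'evy's $0$--$1$ law, $\limsup Y_t>x$ then implies $\limsup Y_t=\infty$ a.s.

Let $x_*\in[-\infty,\infty]$ be the infimum of the ascending points. It remains to consider the event $\{\limsup Y_t\le x_*,\ \limsup Y_t<\infty\}$. By the Markov property at rational times, $Y$ is a.s.\ non-increasing after it goes below $x_*$. If it never does, it converges to $x_*$ on this event. In both cases $Y_t$ has a limit. A finite limit would make the i.i.d.\ non-degenerate sequence $\xi_{n+1}-\xi_n$ converge, which has probability zero.
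\end{proof}

\subsection{Escape to infinity}

\begin{proposition}\label{escape}
If $(\mathbf C_\infty)$ holds, then $\P_y(Y_t\to\infty)\to1$ as $y\to\infty$. Otherwise $\P_y(Y_t\to\infty)=0$ for every $y$.
\end{proposition}

\begin{proof}
Suppose first that $\E|\xi_1|$ and $\Phi(0+)$ are finite. The integral in $(\mathbf C_\infty)$ is then finite, since $T_+(x)\le x$. Put $d=\E[\xi_1]-\Phi(0+)$, and note that $b$ increases to $-\Phi(0+)$. If $d\le0$, then $Y_t\le y+\xi_t-\Phi(0+)t$, whose lower limit is $-\infty$. If $d>0$ and $y$ is large, then $Y_t\ge y+\xi_t-(\Phi(0+)+d/2)t$ until $Y$ goes below $y/2$. This L\'evy process has positive mean, and the claim follows. From now on we exclude this case, so $(\mathbf C_\infty)$ is just the integral condition.

\smallskip
\emph{Sufficiency.} If $m_+$ and $b_+$ were both bounded, then $T_+(x)\asymp x$ and we would be in the excluded case. So one of them is unbounded. Let $W$ be the increasing, possibly explosive, solution of
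\[
W_t=\frac12J^+_t+\frac12\int_0^tb_+(W_s)\,\ud s .
\]
Then $W_t/t\to\infty$ a.s. Since $W_t\ge(t+J_t^+)/2$, Lemma \ref{jumps} shows that $W$ reaches $u$ in mean time at most $4u/m_+(u)$. It then reaches $x\ge u$ within time $2\int_u^x\ud v/b_+(v)$. Hence the mean time to reach $2x$ is at most $4T_+(2x)\le8T_+(x)$.

Choose $r_0>1$ with $8\int_{(-\infty,-r_0)}T_+(|r|)\pi(\ud r)<1$. Let $t_1<t_2<\dots$ be the times of the jumps of $J^-$ that exceed $r_0$, let $r_1,r_2,\dots$ be their sizes, and let $\lambda$ be their rate. We claim that, if $\lambda>0$, then a.s.
\begin{equation}\label{queue}
W_{t_n}\ge2(r_1+\dots+r_n)\qquad\text{for all large }n .
\end{equation}
Regard $r_i$ as a customer, who is served when $W$ has gained $2r_i$, and serve the customers in order \emph{without waiting for them to arrive}. Precisely, let $s_0=0$. Let $s_i-s_{i-1}$ be the time needed to reach $2r_i$ by the copy of $W$ that starts from $0$ and is driven by the increments of $J^+$ after $s_{i-1}$. By \eqref{shift}, applied to the equation of $W$, we have $W_{s_n}\ge2(r_1+\dots+r_n)$. As $J^+$ and $J^-$ are independent, the variables $s_i-s_{i-1}$ are i.i.d., and their mean is less than $1/\lambda$ by the choice of $r_0$. Since $t_n/n\to1/\lambda$, the law of large numbers gives $s_n\le t_n$ for large $n$. This proves \eqref{queue}.

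Choose $C$ with $b\ge b_+-C$ on $[0,\infty)$, and put $Q_t=J_t^--M_t+Ct$. Apart from the jumps $r_i$, all terms of $Q_t$ are $O(t)$, hence $o(W_t)$. So \eqref{queue} shows that $Q^*=\sup_t(Q_t-W_t)$ is a.s.\ finite. Let $y>Q^*$. If $Y_s\ge W_s$ for all $s<t$, then
\[
Y_t\ge y+J_t^++\int_0^tb_+(W_s)\,\ud s-Q_t=y+2W_t-Q_t\ge W_t+(y-Q^*).
\]
By right-continuity, $Y\ge W$ at all times. Therefore $\P_y(Y_t\to\infty)\ge\P(Q^*<y)$, which tends to $1$.

\smallskip
\emph{Necessity.} Let the integral be infinite. Then $T_+$ is unbounded, so the flow $\varphi$ of $b_+$ does not blow up. By \eqref{shift}, it suffices to show that $\P_y(Y_t\ge0\text{ for all }t)=0$ for every $y\ge0$.

Choose $c>1$ such that $R=y+\sup_t(M_t-(c-1)t)$ is a.s.\ finite. As $b\le b_+$ and $b_+\ge1$, we have $Y_t\le R+J_t^++c\int_0^tb_+(Y_s)\ud s$. By \eqref{comp},
\[
Y_t\le\overline W_t:=\varphi_{ct}(R+J_t^+).
\]
The process $\overline W$ is increasing and independent of $J^-$. If $Y$ stays non-negative, then there is no $t$ with $J^-_t-J^-_{t-}>\overline W_t$. Let $U_x$ be the time spent by $\overline W$ below $x$. Given $\overline W$, the number of such $t$ is Poisson with mean
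\[
U:=\int_{(-\infty,-1)}U_{|r|}\,\pi(\ud r).
\]
So we must show that $U=\infty$ a.s.

Let $\eps<1/(2c)$ and $t=\eps T_+(x)$. Choose $u\le x$ with $u/m_+(u)=T_+(x)/2$. Then $u\to\infty$ as $x\to\infty$, and $\int_u^x\ud v/b_+(v)\ge T_+(x)/2>ct$ by \eqref{Tpm}. Thus $R+J_t^+\le u$ implies $U_x\ge t$, and Lemma \ref{jumps} gives
\[
\P\big(U_x<\eps T_+(x)\big)\le\P(R>u/2)+\P(J_t^+\ge u/2)\le o(1)+4\eps .
\]
We conclude as in Jeulin's lemma \cite{Je}. Suppose that $F=\{U\le k\}$ has positive probability for some $k$, and take $\eps<\P(F)/10$. Then $\E[U_x\one_F]\ge\eps T_+(x)\P(F)/2$ for large $x$. Integrating against $\pi$ gives $\E[U\one_F]=\infty$, which is absurd.
\end{proof}

Under $(\mathbf C_\infty)$, Proposition \ref{escape} and the strong Markov property show that $\limsup Y_t=\infty$ implies $Y_t\to\infty$ a.s. Together with Lemma \ref{limsup} and symmetry, this gives the following for every $y$.
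\begin{itemize}
\item If $(\mathbf C_0)$ or $(\mathbf C_\infty)$ holds, then $Y^y_t$ tends a.s.\ to $+\infty$ or to $-\infty$.
\item If neither holds, then $\liminf Y^y_t=-\infty$ and $\limsup Y^y_t=+\infty$ a.s.
\end{itemize}

\subsection{Back to the branching process}

\begin{proof}[Proof of Theorem \ref{main1}]
For rational $y$, the bounded martingale $X$ of Proposition \ref{mart} has a limit $X_{\zeta-}\in[0,1]$, with conditional mean $\exp(-ze^{-y})$. Hence
\begin{equation}\label{limX}
\P_z(X_{\zeta-}>0\mid\xi)\ge\exp(-ze^{-y}),\qquad\P_z(X_{\zeta-}<1\mid\xi)\ge1-\exp(-ze^{-y}).
\end{equation}
On the first event $Z_te^{-Y_t}$ has a finite limit, and on the second it has a positive limit.

Suppose that neither condition holds, so that $Y^y$ oscillates. Then $\liminf Z_t=0$ on the first event and $\limsup Z_t=\infty$ on the second. Letting $y\to\infty$ and $y\to-\infty$ respectively, we get (iii), and also (i) in this case.

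Suppose now that one of the conditions holds. By \eqref{shift}, there is $y^*\in[-\infty,\infty]$, a function of $\xi$, such that $Y^y\to-\infty$ for $y<y^*$ and $Y^y\to+\infty$ for $y>y^*$. If $y<y^*$, then $Z_t\to0$ on the first event in \eqref{limX}; when $\zeta<\infty$ we use the last part of Proposition \ref{mart}. If $y>y^*$, then $Z_t\to\infty$ on the second event. With $\Lambda=e^{-y^*}$, letting $y\to y^*$ gives
\[
\P_z(Z_t\to0\mid\xi)\ge e^{-z\Lambda},\qquad\P_z(Z_t\to\infty\mid\xi)\ge1-e^{-z\Lambda}.
\]
The two bounds add up to $1$, which proves (ii). By Proposition \ref{escape}, $\P(\Lambda>0)>0$ if and only if $(\mathbf C_\infty)$ holds. By symmetry, $\P(\Lambda<\infty)>0$ if and only if $(\mathbf C_0)$ holds. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $b<0$, so $Y_t\le y+\xi_t$ cannot tend to $+\infty$, and $(\mathbf C_\infty)$ fails. We check that $(\mathbf C_0)$ is equivalent to (G). If $\E|\xi_1|<\infty$, then $\E[\xi_1]=0<\Phi(\infty)$, and both conditions hold because $T_-$ and $T$ grow at most linearly.

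Let $\E|\xi_1|=\infty$ and put $\widetilde T(x)=\int_0^x\ud v/b_-(v)$. Then $T_-\le\widetilde T\asymp T$, so (G) implies $(\mathbf C_0)$. Conversely, assume $(\mathbf C_0)$. By Lemmas \ref{jumps} and \ref{balance}, there is $x_0$ such that $T_-(u)<u/m_-(u)$ for $u\ge x_0$. A minimiser $u$ for $T_-(x)$ satisfies $T_-(u)=u/m_-(u)$, since otherwise the minimiser for $T_-(u)$ would do better. Hence $u<x_0$, so $T_-(x)\ge\widetilde T(x)-\widetilde T(x_0)$ and (G) holds.
\end{proof}

\section{The dual process in a critical environment}\label{seccrit}

In this section and the next, (H1), (H2) and (G) are in force. Put $g(x)=\Phi(e^{-x})$, which is positive and non-increasing, so that
\[
Y_t=Y_0+\xi_t-\int_0^tg(Y_s)\,\ud s .
\]
By the previous section, $Y_t\to-\infty$ a.s. On $[0,\infty)$ the function $T$ is increasing and concave, hence subadditive. The flow of $x\mapsto\Phi(e^x)$ satisfies $T(\varphi_t(x))=T(x)+t$ for $x\ge0$, until it blows up. We set
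\[
D^Y_l=\sup\{t:Y_t>l\},\qquad\cR(q)=q+\int_{(1,\infty)}T(r)\,\big(1\wedge qT(r)\big)\,\pi(\ud r).
\]
Constants may depend on the levels $A$ and $l$ used below, unless otherwise stated.

\subsection{Low densities}
We first show that the noise is negligible when depth is measured by $T$.

\begin{lemma}\label{noise}
As $t\to\infty$, $\E[T(S_t)]=o(t)$ and $T(-I_t)/t\to0$ in probability. Moreover,
\begin{equation}\label{Tvsh}
1\wedge qT(r)\le C\,h_q(r),\qquad r\ge1,\ q>0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\E|\xi_1|<\infty$, then $\xi$ is centred, so $\E\sup_{s\le t}|\xi_s|=o(t)$. Both limits follow from $T(x)\le x/\Phi(1)$.

Otherwise, Lemma \ref{balance} gives $T(x)m_\pm(x)/x\to0$, and in particular $T(x)=o(x)$. Separate the jumps larger than $k>1$. Subadditivity and Jensen's inequality give
\[
\E[T(S_t)]\le T\big(C_k(1+t)\big)+t\int_{(k,\infty)}T\,\ud\pi ,
\]
and the first limit follows on letting $t\to\infty$, then $k\to\infty$. The second limit is trivial if $T$ is bounded. If not, use the bound $\P(-I_t>x)\le C(1+t)m_-(x)/x$ from Lemma \ref{jumps}, with $T(x)=\eps t$.

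The second limit shows that $h(T(r),r)\to1$ as $r\to\infty$; this is obvious if $T$ is bounded. So $h(T(r),r)$ is bounded away from $0$ on $[1,\infty)$. Now \eqref{Tvsh} follows from $h_q(r)\ge\P(\ee_q\le T(r))\,h(T(r),r)$.
\end{proof}

Suppose that Grey's condition fails, so that $T(\infty)=\infty$. For $\delta>0$ put
\[
R_n=\sup_{s\le\delta}\big(\xi_{(n-1)\delta+s}-\xi_{(n-1)\delta}\big),\qquad\chi_n=T(R_n),\qquad\Sigma_n=\sum_{i=1}^n(\chi_i-\delta),
\]
and $\Sigma^*=\sup_{n\ge0}\Sigma_n$. By Lemma \ref{noise}, $\E[\chi_1]/\delta\to0$ as $\delta\to\infty$. We always take $\delta$ so large that $\E[\chi_1]<\delta/2$. We claim that, on the event $\{T(-Y_0)>\Sigma^*+\delta\}$,
\begin{equation}\label{walk}
T(-Y_t)\ge T(-Y_0)-\delta-\Sigma_n>0\qquad\text{for }(n-1)\delta\le t\le n\delta,\ n\ge1 .
\end{equation}
Indeed, write $x=-Y_{(n-1)\delta}$ and suppose, by induction, that $T(x)\ge T(-Y_0)-\Sigma_{n-1}$. Then $T(x)-\chi_n\ge T(-Y_0)-\delta-\Sigma_n>0$, so $x>R_n$. By \eqref{comp} and subadditivity, for $s\le\delta$,
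\[
T(-Y_{(n-1)\delta+s})\ge T(x-R_n)+s\ge T(x)-\chi_n+s .
\]
This gives \eqref{walk}, and $s=\delta$ gives the next step of the induction.

For $A\ge2$ and $x\ge0$, let $\cO_t(x)=\int_0^t\one_{\{-x\le Y_s\le A\}}\ud s$.

\begin{lemma}\label{low}
Let $A\ge2$ and $l\in\R$.
\begin{enumerate}
\item[(i)] There are $p_0>0$ and $C$ such that, for every $y\le A$, the following event has $\P_y$-probability at least $p_0$: $\sup_tY_t<A+1$, and $Y_t<-x$ whenever $x\ge0$ and $t\ge C+2T(x)$.
\item[(ii)] $\sup_y\E_y[\cO_\infty(x)]\le C(1+T(x))$.
\item[(iii)] If Grey's condition fails then, for any law of $Y_0$, $\E[\cO_t(x)]\sim T(x)$ as $x\to\infty$, uniformly in $t\in[T(x),\infty]$.
\item[(iv)] $\sup_y\P_y(Y_{\ee_q}\le A,\ D^Y_l>\ee_q)\le C\cR(q)$. Under Grey's condition, this also holds for $l=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\xi$ is not a subordinator, for every $k$ there is $s$ with $\P(S_s<1,\ \xi_s\le-k)>0$. Since $Y\le y+\xi$, it suffices to find $x_0$ such that, from any $y\le-x_0$ and with probability bounded below, $Y_t<-x$ whenever $x\ge0$ and $t\ge2T(x)$.

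If Grey's condition fails, choose $k$ such that $\sup_{n\ge0}(\Sigma_n+n\delta/2)\le k$ with probability at least $1/2$, and choose $x_0$ with $T(x_0)>k+\delta$. On that event, \eqref{walk} gives $T(-Y_t)>t/2$ for all $t$. If Grey's condition holds, take $x_0=1$. On the event $\{S_{T(\infty)}<1\}$, which has positive probability, \eqref{comp} gives $T(-Y_t)>t$ until $Y$ explodes to $-\infty$.

(ii) Apply (i) and the strong Markov property at the times when $\cO_t(x)$ passes the multiples of $C+2T(x)$. We get
\begin{equation}\label{geom}
\P_y\big(\cO_\infty(x)>n(C+2T(x))\big)\le(1-p_0)^n,\qquad n\ge0 .
\end{equation}

(iii) Apply \eqref{walk} from the first time that $Y\le-x$, and let $x\to\infty$. By the law of large numbers, $\liminf T(-Y_t)/t\ge1-\E[\chi_1]/\delta$ a.s. As $\delta$ is arbitrarily large, this lower limit is at least $1$. In the other direction, \eqref{comp} gives
\[
\sup_{s\le t}T(-Y_s)\le t+T(|Y_0|)+T(-I_t),
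\]
and the right-hand side is $t+o(t)$ in probability by Lemma \ref{noise}. Since $D_A^Y<\infty$ a.s., both $\cO_{T(x)}(x)/T(x)$ and $\cO_\infty(x)/T(x)$ tend to $1$ in probability. They are uniformly integrable by \eqref{geom}.

(iv) Under Grey's condition, the event implies $-\infty<Y_{\ee_q}\le A$, which has probability at most $Cq$ by (ii). Suppose that Grey's condition fails. By \eqref{shift}, \eqref{walk} and subadditivity,
\[
\P_x(\sup Y>l)\le\P\big(T(-x)\le\Sigma^*+\delta+T(|l|)\big),\qquad x\in\R .
\]
Apply the Markov property at $\ee_q$, with an independent copy of $\Sigma^*$, and condition on that copy. By (ii), the probability in (iv) is at most
\[
\E\big[1\wedge Cq(1+\Sigma^*)\big]\le Cq+C\,\E[f(\Sigma^*)],\qquad f(s):=1\wedge qs .
\]
The function $f$ is subadditive, and $\Sigma^*$ is the sum of a geometric number of ladder heights. So $\E[f(\Sigma^*)]\le C\,\E[f(\Sigma_{n_*});n_*<\infty]$, where $n_*=\inf\{n:\Sigma_n>0\}$. On $\{n_*=n\}$ we have $\Sigma_n\le\chi_n$ and $-\chi_n\le\Sigma_{n-1}\le0$. Since the walk is transient, its mean number of visits to $[-s,0]$ is at most $C(1+s)$. Hence
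\[
\E[f(\Sigma^*)]\le C\,\E[(1+\chi_1)f(\chi_1)]=C\,\E[F(S_\delta)],\qquad F(w):=(1+T(w))f(T(w)).
\]
The function $F$ is non-decreasing, and $F(kw)\le k^2F(w)$ for $k\ge1$. Let $r_1,\dots,r_j$ be the jumps of $J^+$ on $[0,\delta]$, and let $M^*=\sup_{s\le\delta}|M_s|$. Then
\[
F(S_\delta)\le(j+1)^2\Big(F(M^*)+\sum_{i\le j}F(r_i)\Big).
\]
Here $j$ is Poisson and $\E[F(M^*)]\le Cq$. Taking expectations gives $\E[F(S_\delta)]\le C\cR(q)$.
\end{proof}

\subsection{High densities}
The next lemma is the only place where (H2) is used. As in \cite{BPS}, its role is to make the drift integrable along environments that stay positive.

\begin{lemma}\label{high}
There are numbers $\eta_A\to0$ as $A\to\infty$ such that, for all large $A$, all $t\ge t_0$ and all $w\ge2$,
\[
\P_{A+w}(Y_s>A\text{ for all }s\le t)\ge(1-\eta_A)\,h\big((1+\eta_A)t,w-1\big).
\]
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $A$. We have $g(x)\le\gamma^2e^{-x}+\int r(1\wedge re^{-x})\mu(\ud r)$, so (H2) gives $\int^\infty xg(x)\ud x<\infty$. By subadditivity, $\hV(x)\le C(1+x)$ and $V([n,n+1))\le C$. Hence, for $A\ge2$,
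\[
\eps_A:=\sup_{r\ge0}\int_{[0,\infty)}g(A+r+x)\hV(r+x)\,V(\ud x)\le C\int_{A-1}^\infty(1+x)g(x)\,\ud x\xrightarrow[A\to\infty]{}0 .
\]

Put $u=w-1$ and $G_t=\int_0^tg(A+u+\xi_s)\ud s$. If $G_t<1$, then $Y_s>A+u+\xi_s$ for all $s\le t$, because $g$ is non-increasing and $Y-\xi$ is continuous. So the event in the lemma contains $\{G_t<1,\ I_t\ge-u\}$. By the Markov property, \eqref{WH} and the independence of $I_{\ee_q}$ and $\xi_{\ee_q}-I_{\ee_q}$,
\begin{align*}
\E[G_{\ee_q};I_{\ee_q}\ge-u]&=\frac1q\,\E\big[g(A+u+\xi_{\ee_q})\,h_q(u+\xi_{\ee_q});\ I_{\ee_q}\ge-u\big]\\
&\le\frac{\kappa(q)\hk(q)}q\,\eps_A\,h_q(u)=C\eps_A\,h_q(u).
\end{align*}
Take $q=1/t$ and $\eta\in(0,1]$. Since $\P(t\le\ee_q\le(1+\eta)t)\ge\eta/5$, Markov's inequality and Lemma \ref{unif} give
\[
\P(G_t\ge1,\ I_{(1+\eta)t}\ge-u)\le\frac{C\eps_A}{\eta}\,h_{1/t}(u)\le\frac{C_0\eps_A}{\eta}\,h((1+\eta)t,u).
\]
The lemma follows with $\eta=\eta_A=\sqrt{C_0\eps_A}$.
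\end{proof}

\subsection{Excursions above a high level}
Let $Y_0$ be independent of $\xi$, with $\E[Y_0^+]<\infty$. Constants may now depend on the law of $Y_0$. For large $A$, put $\sigma_0=0$ and
\[
\tau_k=\inf\{t\ge\sigma_{k-1}:Y_t\ge2A\},\qquad\sigma_k=\inf\{t\ge\tau_k:Y_t\le A\},\qquad k\ge1 .
\]
By Lemma \ref{low}(i), $\P(\tau_{k+1}<\infty)\le(1-p_0)^k$, whatever the starting point. So the measures
\[
\nu_A^t(\ud w)=\sum_{k\ge1}\P(\tau_k\le t,\ Y_{\tau_k}-A\in\ud w),\qquad\nu_A=\lim_{t\to\infty}\nu_A^t ,
\]
are carried by $[A,\infty)$ and have mass at most $1/p_0$. For a function $f\ge0$, put
\[
\|f\|=f(1)+\int_{(1,\infty)}T(r)f(r)\,\pi(\ud r).
\]

\begin{lemma}\label{over}
Suppose that $\nu_A\ne0$. There is $C$ such that, for every non-decreasing subadditive $f\ge0$,
\[
C^{-1}\|f\|\le\int f(w-1)\,\nu_A(\ud w)\le\int f\,\ud\nu_A\le C\|f\| .
\]
\end{lemma}

\begin{proof}
The case $\tau_1=0$ contributes at most $f(1)\E[1+Y_0^+]$ to $\int f\ud\nu_A$. If $\tau_k>0$, let $r$ be the jump of $\xi$ at $\tau_k$. Then $f(Y_{\tau_k}-A)\le f(A+1)+f(r)\one_{\{r>1\}}$, and $Y_{\tau_k-}\in[-r,2A]$. The upper bound follows from the compensation formula and Lemma \ref{low}(ii) at level $2A$.

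For the lower bound, take $r_0$ large. A jump of size $r\ge r_0$ from a position in $[-r/2,A]$ produces one of the times $\tau_k$, with $Y_{\tau_k}-A-1\ge r/4$. By the compensation formula,
\[
\int f(w-1)\,\nu_A(\ud w)\ge\frac14\int_{[r_0,\infty)}f(r)\,\E[\cO_\infty(r/2)]\,\pi(\ud r).
\]
We have $\E[\cO_\infty(r/2)]\ge T(r)/C$ for large $r$. This follows from Lemma \ref{low}(iii) if $T$ is unbounded. If $T$ is bounded, it holds because $\E[\cO_\infty(x)]$ increases to a positive limit. The rest of $\|f\|$ is at most $Cf(1)$, and $\int f(w-1)\nu_A(\ud w)\ge f(1)\nu_A(\R)$.
\end{proof}

\begin{proposition}\label{three}
For large $A$, $l\in\R$, $q>0$ and $t\ge t_0$,
\begin{align}
\P(D_l^Y>\ee_q)&\le\int h_q\,\ud\nu_A+C\cR(q),\label{U}\\
\P(Y_t>A)&\ge(1-\eta_A)\int h\big((1+\eta_A)t,w-1\big)\,\nu^t_A(\ud w),\label{L1}\\
\P(D_A^Y>t)&\ge C^{-1}\int h(2t,w-1)\,\nu_A(\ud w).\label{L2}
\end{align}
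Under Grey's condition, \eqref{U} also holds for $l=-\infty$.
\end{proposition}

\begin{proof}
The event $\{Y_{\ee_q}\le2A,\ D_l^Y>\ee_q\}$ is handled by Lemma \ref{low}(iv). If $Y_{\ee_q}>2A$, then $\tau_k\le\ee_q<\sigma_k$ for some $k$. The increments of $Y$ are at most those of $\xi$. So, by lack of memory, this event has probability at most $\E[h_q(Y_{\tau_k}-A);\tau_k<\infty]$. This proves \eqref{U}.

The events $\{\tau_k\le t<\sigma_k\}$ are disjoint and imply $Y_t>A$. Lemma \ref{high}, applied at time $\tau_k$, gives \eqref{L1}.

Let $\mathcal N$ be the number of $k$ such that $\tau_k<\infty$ and $Y>A$ on $[\tau_k,\tau_k+t]$. Then $\mathcal N\ge1$ implies $D_A^Y>t$. The Markov property at the end $\sigma_k$ of the first such excursion gives $\E[\mathcal N]\le(1+1/p_0)\P(\mathcal N\ge1)$. Bounding $\E[\mathcal N]$ from below by Lemma \ref{high}, we obtain \eqref{L2}.
\end{proof}

\section{Proofs of Theorems \ref{main2} and \ref{main3}}\label{secproofs}

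Fix $z,a>0$. We write $\bP$ when the dual process starts from $Y_0=\log(z/\ee_1)$, with $\ee_1$ independent of $\xi$. Thus $\bP(Y_0>y)=1-\exp(-ze^{-y})$. In particular $Y_0^+$ is integrable, and $\nu_A\ne0$ under $\bP$.

\begin{lemma}\label{transfer}
For $l\in\R$ and $t\ge0$,
\begin{gather}
\E_z\big[1-\exp(-e^{-l}Z_t)\big]=\bP(Y_t>l),\label{T1}\\
\big(1-\exp(-ae^{-l})\big)\,\P_z(D_a>t)\le\bP(D_l^Y>t).\label{T2}
\end{gather}
If $y$ and $A$ are such that $c_0:=1-\exp(-ze^{-y})-ae^{-A}>0$, then
\begin{equation}\label{T3}
\P_z(Z_t>a)\ge c_0\,\P_y(Y_t>A),\qquad\P_z(D_a>t)\ge c_0\,\P_y(D^Y_A>t).
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{dual} backwards from the value $l$ at time $t$. The solution stays bounded below, so $g(Y)$ is bounded and there is no blow-up. We obtain $y^*$ with $Y_t^{y^*}=l$. By Proposition \ref{mart} and \eqref{shift}, both sides of \eqref{T1} equal $\E[1-\exp(-ze^{-y^*})]$.

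Next, let $y^*=\sup\{y:Y^y_s\le l\text{ for all }s\ge t\}$. If $y^*>-\infty$, take $y<y^*$ and suppose that $Z_s>a$ for some $s\ge t$. If $s<\zeta$, then $1-X_s\ge1-\exp(-ae^{-l})$. If $s\ge\zeta$, then $Z_{\zeta-}>0$ and so $1-X_{\zeta-}=1$. Apply Doob's maximal inequality to $1-X$ and let $y\uparrow y^*$:
\[
\big(1-\exp(-ae^{-l})\big)\P_z(D_a>t\mid\xi)\le1-\exp(-ze^{-y^*})\le\bP(D^Y_l>t\mid\xi).
\]
This is trivial when $y^*=-\infty$, so \eqref{T2} follows.

Finally, let $s$ be a time, depending on $\xi$, at which $Y^y_s>A$. Then
\[
1-\exp(-ze^{-y})=\E_z[1-X_s\mid\xi]\le\P_z(Z_s>a\mid\xi)+ae^{-A}.
\]
This gives both bounds in \eqref{T3}.
\end{proof}

The two exact asymptotic results will follow from the same criterion.

\begin{proposition}\label{exact}
Let $\varrho$ be regularly varying with index $-\omega\in(-1,0)$, and suppose that $\cR(1/t)=o(\varrho(t))$. Suppose that, under $\bP$, for each large $A$ there is $c_A\in(0,\infty)$ such that
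\begin{gather}
\int h(t,w)\,\nu_A(\ud w)\sim c_A\varrho(t)\qquad\text{as }t\to\infty,\label{E1}\\
\liminf_{t\to\infty}\frac1{\varrho(t)}\int h\big((1+\eta_A)t,w-1\big)\,\nu_A^t(\ud w)\ge(1-o(1))\,c_A,\label{E2}
\end{gather}
where $o(1)\to0$ as $A\to\infty$. Then $c=\lim_{A\to\infty}c_A$ exists in $(0,\infty)$, and
\[
\P_z(Z_t>a)\sim\P_z(D_a>t)\sim c\,\varrho(t).
\]
Under Grey's condition, this also holds for $a=0$.
\end{proposition}

\begin{proof}
Fix $l$, and let $A\ge l$ be large. By \eqref{E1} and Karamata's theorem, $\int h_q\ud\nu_A\sim c_A\Gamma(1-\omega)\varrho(1/q)$ as $q\to0$. So \eqref{U}, \eqref{L1} and \eqref{E2} give
\[
\limsup_{q\to0}\frac{\bP(D_l^Y>\ee_q)}{\Gamma(1-\omega)\varrho(1/q)}\le c_A,\qquad\liminf_{t\to\infty}\frac{\bP(Y_t>l)}{\varrho(t)}\ge(1-o(1))\,c_A .
\]
Since $\{Y_t>l\}\subset\{D^Y_l>t\}$, the second bound also applies to the lower limit of the first ratio. Comparing the bounds for two values of $A$, we see that $c_A$ converges to some $c\in(0,\infty)$, and that the first ratio tends to $c$. The Tauberian and monotone density theorems give $\bP(D_l^Y>t)\sim c\varrho(t)$. Hence also $\bP(Y_t>l)\sim c\varrho(t)$, for every $l$.

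Letting $l\to-\infty$ in \eqref{T2}, we get $\limsup\P_z(D_a>t)/\varrho(t)\le c$. For $0\le x\le a$ we have $1-\exp(-e^{-l}x)\le2ae^{-l}(1-e^{-x/a})$. So \eqref{T1} yields
\[
\bP(Y_t>l)\le\P_z(Z_t>a)+2ae^{-l}\,\bP(Y_t>\log a).
\]
Letting $l\to\infty$, we get $\liminf\P_z(Z_t>a)/\varrho(t)\ge c$. As $\{Z_t>a\}\subset\{D_a>t\}$, the result follows.

Under Grey's condition, the first paragraph also applies to $l=-\infty$, and \eqref{T1} gives $\P_z(Z_t>0)=\bP(Y_t>-\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) By Lemma \ref{unif}, the right-hand side is of order $\|h_{1/t}\|$. The function $h_q$ is non-decreasing and subadditive, and $\cR(q)\le C\|h_q\|$ for $q\le1$ by \eqref{Tvsh}. So \eqref{T2}, \eqref{U} and Lemma \ref{over} give
\[
\P_z(D_a>t)\le C\,\bP(D_0^Y>t)\le C\,\bP(D_0^Y>\ee_{1/t})\le C\|h_{1/t}\| .
\]

For the lower bound, we first note that every large $y$ is ascending. Indeed, choose $s$ and $k$ with $\P(\xi_s>1,\ I_s\ge-k)>0$. If $s\,g(y-k-1)<1$, then $Y_s^y>y$ on this event. Fix such a $y$, and then $A$ so large that $c_0>0$ in \eqref{T3}. Under $\P_y$ we have $\nu_A\ne0$, by Lemma \ref{limsup}. Then \eqref{T3}, \eqref{L2} and Lemmas \ref{unif} and \ref{over} give $\P_z(D_a>t)\ge\|h_{1/t}\|/C$.

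(ii) We apply Proposition \ref{exact} with $\varrho=p$ and $c_A=\int\hV\ud\nu_A$. This number is finite by Lemma \ref{over} and \eqref{test}. By \eqref{Tvsh}, $(1\wedge qT(r))/\hk(q)\le C\hV(r)$, and the left-hand side tends to $0$ with $q$. So $\cR(q)=o(\hk(q))$ by dominated convergence.

Next, $h(t,w)\le Cp(t)\hV(w)$ by Lemma \ref{unif}, so \eqref{E1} follows from \eqref{persist} and dominated convergence. Since $\nu_A^t\uparrow\nu_A$, Fatou's lemma shows that the left-hand side of \eqref{E2} is at least
\[
(1+\eta_A)^{\rho-1}\int\hV(w-1)\,\nu_A(\ud w)\ge(1+\eta_A)^{\rho-1}\Big(1-\frac{\hV(1)}{\hV(A)}\Big)c_A .
\]
This proves \eqref{E2}, and hence (ii).

(iii) Take $y$ and $A$ as in (i). By \eqref{T3}, \eqref{L1}, Fatou's lemma and Lemma \ref{over}, we have $\liminf\P_z(Z_t>a)/p(t)\ge\|\hV\|/C=\infty$.

It remains to justify the remark after the theorem, namely that Grey's condition implies \eqref{test}. Divide the identity $h(t+1,w)=\E[h(t,w+\xi_1);I_1\ge-w]$ by $p(t)$. Fatou's lemma gives $\E[\hV(w+\xi_1);I_1\ge-w,\ w+\xi_1>0]\le\hV(w)$. Take $w$ large, and restrict to the event that $J^+$ has exactly one jump in $[0,1]$ while $\xi-J^+$ stays above $-w$. We get $\int_{(1,\infty)}\hV\ud\pi<\infty$, which is \eqref{test} when $T$ is bounded.
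\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Under (H3), $\overline\pi$ is regularly varying with index $-\alpha$, and $n$ is regularly varying with index $1/\alpha$. We may take $n$ continuous and increasing. The process $(\xi_{st}/n(t))_{s\ge0}$ converges in law to $\mathcal S$, whose positivity parameter is $\rho$. In particular $-I_t/n(t)$ converges in law to $\cM>0$, and $h_{1/t}(n(t))$ stays away from $0$ and $1$. So Lemma \ref{unif} gives
\begin{equation}\label{Vn}
\hV(n(t))\asymp1/\hk(1/t),
\end{equation}
and $\hV(x)=x^{\alpha(1-\rho)+o(1)}$. Also $T(x)=x^{(1-\beta)^++o(1)}$. Hence (G) fails if $\beta<1-\alpha$, and \eqref{test} holds if $\beta>1-\alpha\rho$. Parts (i) and (iii) follow from Corollary \ref{cor} and Theorem \ref{main2}.

Assume now that $1-\alpha<\beta<1-\alpha\rho$, so that $0<\theta<\alpha(1-\rho)$. Then $T(x)\sim x/((1-\beta)\Phi(e^x))$, so (G) holds and Grey's condition fails. Put
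\[
H(x)=\frac{\Gamma(2-\beta)\Gamma(\theta)}{\Gamma(\alpha)}\,T(x)\overline\pi(x),\qquad\varrho(t)=H(n(t)).
\]
These functions are regularly varying with indices $-\theta$ and $-\theta/\alpha$. We check the assumptions of Proposition \ref{exact} with $c_A=\E[\cM^{-\theta}]$.

\smallskip
\emph{The remainder.} Since $1-\beta<\alpha$, there is $k\in(\theta/\alpha,1)$ with $(1+k)(1-\beta)<\alpha$. Then $\cR(q)\le q+q^k\int_{(1,\infty)}T^{1+k}\ud\pi$, and the integral is finite. So $\cR(1/t)=o(\varrho(t))$.

\smallskip
\emph{The overshoots.} Let $\mathcal L=\bigcup_k(\sigma_{k-1},\tau_k]$. For $x>A$ and $t\le\infty$, with $\nu_A^\infty=\nu_A$, the compensation formula gives
\[
\nu_A^t([x,\infty))=\bP(Y_0\ge A+x)+\mathbf E\int_0^t\one_{\{s\in\mathcal L\}}\,\pi\big([x+A-Y_s,\infty)\big)\,\ud s .
\]
The first term is $O(e^{-x})$. Up to a null set of times, $\mathcal L$ contains $\{s:Y_s\le A\}$ and is contained in $\{s:Y_s\le2A\}$. Let $x\to\infty$ with $t/T(x)\to\infty$. By Lemma \ref{low}(iii), at levels $A$ and $2A$,
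\[
\frac1{T(x)}\,\mathbf E\int_0^t\one_{\{s\in\mathcal L,\ -Y_s\le vx\}}\,\ud s\longrightarrow v^{1-\beta},\qquad v>0 .
\]
By Lemma \ref{low}(ii) and Potter's bounds \cite[Theorem 1.5.6]{BGT}, for any $\eps>0$ the left-hand side is at most $Cv^{1-\beta+\eps}$ for $v\ge1$. Since $\alpha>1-\beta$, the uniform convergence theorem and Potter's bounds for $\overline\pi$ yield
\begin{equation}\label{tail}
\nu_A^t([x,\infty))\sim T(x)\overline\pi(x)\int_0^\infty(1+v)^{-\alpha}(1-\beta)v^{-\beta}\,\ud v=H(x).
\end{equation}

\smallskip
\emph{Conclusion.} We have $\int h(t,w)\nu_A(\ud w)=\E[\nu_A([-I_t,\infty))]$. By \eqref{tail}, the variable $\nu_A([-I_t,\infty))/\varrho(t)$ converges in law to $\cM^{-\theta}$. Take $\theta<\theta_1<\theta_2<\alpha(1-\rho)$ and put $\cM_t=((-I_t)\vee1)/n(t)$. By Potter's bounds, this variable is at most $C(1+\cM_t^{-\theta_1})$. By Lemma \ref{unif}, \eqref{Vn} and Potter's bounds again,
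\[
\P(-I_t\le x)\le C\,\hk(1/t)\hV(x)\le C\,(x/n(t))^{\theta_2},\qquad1\le x\le n(t).
\]
Thus $\P(\cM_t\le v)\le Cv^{\theta_2}$ for $v\le1$, uniformly in large $t$. This gives uniform integrability, so $\E[\cM^{-\theta}]<\infty$ and \eqref{E1} holds.

Finally, the integral in \eqref{E2} equals $\E[\nu_A^t([1-I_{(1+\eta_A)t},\infty))]$. As $t/T(n(t))\to\infty$, we can apply \eqref{tail} and Fatou's lemma. The left-hand side of \eqref{E2} is therefore at least $(1+\eta_A)^{-\theta/\alpha}\E[\cM^{-\theta}]$. Proposition \ref{exact} now gives (ii).
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{mart}]
Put $\widetilde Z=Ze^{-\xi}$. Integration by parts in \eqref{sde} cancels the terms driven by the environment. Up to the explosion time of $Z$,
\begin{align*}
\ud\widetilde Z_t=e^{-\xi_{t-}}\Big(&-\mathbf aZ_t\,\ud t+\sqrt{2\gamma^2Z_t}\,\ud B_t+\int_{(0,1)}\!\int_0^{Z_{t-}}r\,\widetilde N(\ud t,\ud r,\ud u)\\
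&+\int_{[1,\infty)}\!\int_0^{Z_{t-}}r\,N(\ud t,\ud r,\ud u)\Big).
\end{align*}
By independence, $B$ and $N$ keep their laws when the filtration is enlarged by the whole path of $\xi$. By \eqref{dual}, the function $v_t=e^{\xi_t-Y_t}$ is absolutely continuous on $[0,\zeta)$, with $\dot v_t=e^{\xi_t}\psi(v_te^{-\xi_t})$. Apply It\^o's formula to $X_t=\exp(-v_t\widetilde Z_t)$ in the enlarged filtration. The drift is
\[
X_t\big(-\dot v_t\widetilde Z_t+Z_t\,\psi(v_te^{-\xi_t})\big)=0 .
\]
So $X$, stopped when $Z$ first exceeds $k$, is a bounded martingale on $[0,\zeta)$. If $Z$ explodes before $\zeta$, then the value of $X$ at this stopping time tends to $0$ as $k\to\infty$, and $X=0$ after the explosion. The first claim follows by bounded convergence.

The time $\zeta$ is a function of $\xi$, so a.s.\ $N$ has no atom at time $\zeta$. Hence $Z_{\zeta-}=0$ implies $Z_\zeta=0$, and $0$ is absorbing.
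\end{proof}

\end{document}
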